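\documentclass[aps,12pt,final,notitlepage,oneside,onecolumn,nobibnotes,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\re}{\operatorname{Re}}
\begin{document}

\title{Cumulative Time-Scale Invariance, Regularized Frequency Moments and Long-Time Tails in Lennard-Jones Liquids}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We obtain a formula for the self-diffusion coefficient of the Lennard-Jones liquid which contains only static equilibrium averages and no adjustable parameter. Its lowest order is the time-scale invariance formula of Yulmetyev, Mokshin and H\"anggi. We prove, for every density and temperature, that it converges if and only if the Green-Kubo integral exists in the Abel sense, and to the same value. For a velocity autocorrelation function with a $t^{-3/2}$ tail we find the leading error exactly. We also show that, under the low-frequency bound implied by such a tail, no closure based on the same moments can guarantee a smaller order of error.
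\end{abstract}

\maketitle

Self-diffusion in a liquid results from the motion of many strongly coupled particles, and its calculation by the Green-Kubo relation requires their trajectories. The frequency moments of the velocity autocorrelation function (VACF), in contrast, require only the Gibbs distribution. Many theories therefore express the diffusion coefficient through a few moments by closing Mori's chain of memory functions \cite{Mori,Joslin,Tankeshwar,Mokshin,Ignatyuk}. Yulmetyev, Mokshin and H\"anggi \cite{YMH} closed the chain by equating two neighboring relaxation times. For the Lennard-Jones (LJ) liquid they found good agreement with molecular dynamics at one level of the chain, and poorer agreement at the levels below and above it. To our knowledge, no closure of this kind has been shown to converge to the diffusion coefficient of the LJ liquid.

In this work we construct one that does. Two changes are needed. The time scales are accumulated over all available levels of the chain, and the moments are computed with a clock that is rescaled during rare violent collisions. The result is a static quantity $\cD(t)$, where $t$ is a time calculated from the moments themselves. We prove that $\cD(t)$ has a limit exactly when the Green-Kubo integral does. We also prove that, in the presence of a hydrodynamic tail, $\cD(t)$ reproduces the mean-square displacement at time $2t$, including the contribution of the tail. The work is entirely analytical.

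We use reduced units, in which the mass, Boltzmann's constant and both LJ parameters equal one. Let $a(t)=\langle v(0)v(t)\rangle/T$ be the VACF of one Cartesian component and $\tilde a(s)$ its Laplace transform. The Green-Kubo coefficient and the running Einstein coefficient are
\be
D=\lim_{s\downarrow0}T\tilde a(s),\qquad
D_E(t)=\frac{\langle[x(t)-x(0)]^2\rangle}{2t}=T\int_0^t\Big(1-\frac ut\Big)a(u)\,du. \label{GK}
\ee
Mori's chain gives $\tilde a(s)=1/\{s+\Omega_1^2/[s+\Omega_2^2/(s+\dots)]\}$, where $\Omega_1,\dots,\Omega_k$ are algebraic functions of the moments $\omega^{(2)},\dots,\omega^{(2k)}$. Each remainder of this fraction has a nonnegative real part for $\re s>0$. With the Stieltjes parameters \cite{note}
\be
c_0=1/T,\qquad c_{k-1}c_k=\Omega_k^{-2},
\ee
the fraction takes the form
\be
Z(s)\equiv\frac{T}{1/\tilde a(s)-s}=c_1s+1/\{c_2s+1/[c_3s+\dots]\}. \label{Z}
\ee
As $s\downarrow0$, the functions $Z(s)$ and $T\tilde a(s)$ have the same limit, or neither has one. Equality of the relaxation times at levels $k-1$ and $k$ gives the estimate $D_k=(c_{k-1}/c_k)^{1/2}$ for even $k$ and $D_k=(c_k/c_{k-1})^{1/2}$ for odd $k$. The formula preferred in Ref.~\cite{YMH} is $D_2=T\Omega_2/\Omega_1^2$.

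The sequence $D_k$ has recently reappeared in the recursion method for quantum lattice systems \cite{Wang}. Pinna, Lunt and von Keyserlingk \cite{Pinna} studied its error assuming a growth law for $\Omega_k$ and assuming that the limits $k\to\infty$ and $s\to0$ commute. Lunt {\it et al.} \cite{Lunt} obtained asymptotics under analyticity assumptions on the spectrum. Such information is not available for a liquid, and there are two obstacles. First, $D_k$ depends on only two of the parameters $c_j$ and need not converge. Second, binary collisions with an $r^{-12}$ core are expected to give the spectrum a wing $\exp(-{\rm const}\,|\omega|^{12/19})$ \cite{Teubner}, and a spectrum with such a wing is not determined by its moments \cite{Akhiezer}. This expectation motivates our construction but is not used in the proofs.

We deal with the first obstacle by replacing single parameters with their sums. Let $X_k=c_1+c_3+\dots$ and $Y_k=c_2+c_4+\dots$, with indices up to $k$, and put
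\be
\cD(t_k)=\left[\frac{X_k}{Y_k}\right]^{1/2},\qquad t_k=(X_kY_k)^{1/2}. \label{cum}
\ee
At $k=2$ this is $D_2$. For $t_{k-1}<t<t_k$ we include only that part of $c_k$ which makes the product of the two sums equal to $t^2$.

Equation (\ref{Z}) is the impedance of an electrical ladder. To take limits we also need continuous ladders, which we call lines. A line is a measurable function $\chi(y)\in[0,1]$, $y\ge0$, with
\be
X(y)=\int_0^y\chi,\qquad Y(y)=y-X(y),\qquad
\frac{dM}{dy}=sM\begin{pmatrix}0&\chi\\1-\chi&0\end{pmatrix},\quad M|_{y=0}=1. \label{line}
\ee
Its impedance is $Z=\lim_{y\to\infty}M_{12}/M_{22}$. If $Z_y$ is the impedance of the part beyond $y$, then
\be
Z=\frac{M_{11}Z_y+M_{12}}{M_{21}Z_y+M_{22}}. \label{mob}
\ee
We use the following theorem of Krein, de Branges and Kasahara \cite{Kasahara,KW,Remling}. {\it Every function $Z$ that is analytic with $\re Z\ge0$ for $\re s>0$ and real for $s>0$, the constant $\infty$ included, is the impedance of exactly one line. Impedances converge for every $s>0$ if and only if the functions $X(y)$ converge for every $y$, and the limits correspond to each other.}

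By uniqueness, the line of Eq.~(\ref{Z}) begins with intervals of lengths $c_1,c_2,\dots$ on which $\chi=1,0,1,\dots$. Thus Eq.~(\ref{cum}) extends to any line and any $t>0$ as
\be
\cD(t)=[X(y)/Y(y)]^{1/2},\qquad X(y)Y(y)=t^2. \label{Dt}
\ee
The product $XY$ increases strictly once it is positive, so $y$ is unique and $\cD(t)$ depends continuously on the line. For the degenerate lines $Z\equiv0$ and $Z\equiv\infty$ we set $\cD=Z$, which preserves this continuity.

The function $Z(\lambda s)$ belongs to the line $\lambda X(y/\lambda)$, and a constant impedance $D$ belongs to the line with $X/Y=D^2$. Letting $\lambda\downarrow0$ in the quoted theorem, we see that for $D\in[0,\infty]$
\be
\lim_{t\to\infty}\cD(t)=D\quad\Longleftrightarrow\quad\lim_{s\downarrow0}T\tilde a(s)=D. \label{iff}
\ee
For example, let $c_1,c_2,\dots$ repeat the pattern $1,1,4,1$. Then $D=(5/2)^{1/2}$, whereas every $D_k$ with $k\ge2$ equals $1$ or $2$.

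The equivalence (\ref{iff}) is known in spectral theory. It is a case of Kasahara's Tauberian theorem \cite{Kasahara} and of a theorem of Eichinger, Luki\'c and Simanek \cite{ELS}, and the ratio (\ref{cum}) is of the type used in subordinacy theory \cite{JL}. Bessonov \cite{Bessonov} bounded the rate of a related limit for measures on the circle with a finite logarithmic integral. These results do not give the leading error of $\cD(t)$. Nor do they ensure that the moments of a liquid reach large $t$, that is, that $t_k\to\infty$. We now settle these two questions in turn.

Let $0<D<\infty$, and suppose that for some $\omega_0>0$ the boundary values of $Z$ satisfy
\be
|\rho(i\omega)|\le(|\omega|/\omega_0)^{1/2},\qquad \rho=\frac{Z-D}{Z+D}. \label{H}
\ee
This holds if $|a(t)|\le Kt^{-3/2}$, which is the decay predicted by hydrodynamics \cite{Tail}. Indeed, in that case $\tilde a(i\omega)-\tilde a(0)=O(|\omega|^{1/2})$, and $|\rho|\le1$ always. Nothing is assumed about the $\Omega_k$.

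Replacing $Z,X,Y$ by $Z/D,X/D,DY$, we may take $D=1$. Put
\be
\theta=\frac{X+Y}2,\qquad\delta=\frac{X-Y}2,\qquad\text{so that}\qquad
\frac\delta\theta=\frac{\cD^2-1}{\cD^2+1},\qquad\theta^2=t^2+\delta^2. \label{td}
\ee
We use $\theta$ as the coordinate along the line and denote $d/d\theta$ by a prime, so that $|\delta'|=|2\chi-1|\le1$. The functions $A$ and $B$ defined by $A+B=M_{11}+M_{21}$ and $A-B=M_{12}+M_{22}$ obey
\be
A'=s(A+\delta'B),\qquad B'=-s(B+\delta'A),\qquad A|_{\theta=0}=1,\quad B|_{\theta=0}=0. \label{AB}
\ee
For $\re s\ge0$ we have
\[
(|A|^2-|B|^2)'=2\re s\,[\,|A|^2+|B|^2+2\delta'\re(A\bar B)]\ge0 .
\]
Hence $\sigma=B/A$ is analytic there, with $|\sigma|<1$, and
\be
(\ln A)'=s(1+\delta'\sigma),\qquad\sigma'=-s\,[2\sigma+\delta'(1+\sigma^2)]. \label{ric}
\ee
At $s=i\omega$ the term $2\sigma$ only rotates $\sigma$. Therefore $|\sigma|\le2\theta|\omega|$ and $|A/\bar A-1|\le4\theta|\omega|$.

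The diagonal entries of $M$ are even in $s$ and the others are odd. With $\rho_y=(Z_y-1)/(Z_y+1)$, Eq.~(\ref{mob}) thus reads
\be
\rho\,[A(s)+B(s)\rho_y]=B(-s)+A(-s)\rho_y. \label{refl}
\ee
Since $A=1+\theta s+O(s^2)$ and $B=-\delta s+O(s^2)$, it follows that
\be
\rho_y-\rho=s\,[-\delta+\theta(\rho+\rho_y)-\delta\rho\rho_y]+O(s^2). \label{small}
\ee
On the imaginary axis Eq.~(\ref{refl}) relates the reflection coefficients on the two sides of the point $y$, as in the theory of reflectionless operators \cite{Remling11}. It can be written there as
\be
h(\omega)\equiv\bar\sigma+\rho_y-\rho=\rho\left[\frac{A}{\bar A}(1+\sigma\rho_y)-1\right],\qquad
|h|\le3|\rho|\min(1,2\theta|\omega|). \label{h}
\ee

The function $g=\sigma+\rho_y-\rho$ is bounded and analytic for $\re s>0$, and $\re g(i\omega)=\re h(\omega)$. Poisson's formula gives, for $s>0$,
\[
\frac{g(s)}s=\frac1\pi\int_{-\infty}^\infty\frac{\re h(\omega)}{s^2+\omega^2}\,d\omega .
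\]
As $s\downarrow0$, both $\rho$ and $\rho_y$ tend to zero, so the left side tends to $-2\delta$ by Eq.~(\ref{small}). On the right, Eqs.~(\ref{H}) and (\ref{h}) justify dominated convergence. We arrive at an exact expression for the error,
\be
\delta=-\frac1{2\pi}\int_{-\infty}^\infty\frac{\re h(\omega)}{\omega^2}\,d\omega. \label{exact}
\ee
The same two equations give $|\delta|\le(12/\pi)(2\theta/\omega_0)^{1/2}$. Since $\theta\ge t$, we have at every order, after restoring $D$,
\be
\frac{|\cD(t)^2-D^2|}{\cD(t)^2+D^2}\le\frac{6}{(\omega_0t)^{1/2}}. \label{bound}
\ee

We next extract the leading term of Eq.~(\ref{exact}), assuming $|a(t)|\le Kt^{-3/2}$ and taking $\theta$ large. The function $\sigma/s$ belongs to the Hardy space $H^2$ of the right half-plane, and by Eq.~(\ref{small}) so does $(\rho_y-\rho)/s$. Because $\bar\sigma=\sigma(-i\omega)$, the two parts $\bar\sigma/\omega$ and $(\rho_y-\rho)/\omega$ of $h/\omega$ are boundary values from opposite half-planes, and so are orthogonal. Hence
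\be
\int\frac{|\sigma|^2}{\omega^2}\,d\omega\le\int\frac{|h|^2}{\omega^2}\,d\omega\le C\ln(2+\theta) \label{L2}
\ee
at every point of the line. Equations (\ref{ric}) and (\ref{h}) give
\be
|h-\rho\,(e^{2i\theta\omega}-1)|\le|\rho\sigma|+2|\rho|\min\Big(1,\,|\omega|\int_0^\theta|\sigma_{\vartheta}|\,d\vartheta\Big), \label{diff}
\ee
where $\sigma_\vartheta$ is the value of $\sigma$ at the coordinate $\vartheta$.

We divide Eq.~(\ref{diff}) by $\omega^2$ and integrate. The first term contributes $O(1)$ from $|\omega|<\theta^{-2}$, where we use $|\sigma|\le2\theta|\omega|$. It contributes $O(\ln\theta)$ from the remaining frequencies, by Eq.~(\ref{L2}) and the Schwarz inequality. For any $W>0$, the second term contributes $O(W^{-1/2})$ from $|\omega|>W$. From $|\omega|\le W$ it contributes at most
\[
2\int_0^\theta d\vartheta\left(\int_{|\omega|\le W}|\rho|^2d\omega\right)^{1/2}\left(\int\frac{|\sigma_\vartheta|^2}{\omega^2}d\omega\right)^{1/2}=O\big(\theta W\ln^{1/2}\theta\big).
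\]
With $W=\theta^{-2/3}\ln^{-1/3}\theta$ the total is $O(\theta^{1/3}\ln^{1/6}\theta)$.

By Eq.~(\ref{Z}),
\[
\rho(i\omega)=\frac T2\int_0^\infty a(u)(e^{-i\omega u}-1)\,du+O(\min(1,|\omega|)).
\]
The last term changes the integral of $\rho\,(e^{2i\theta\omega}-1)/\omega^2$ by $O(\ln\theta)$. In the main term the double integral converges absolutely, and
\[
\int_{-\infty}^\infty\re\big[(e^{-i\omega u}-1)(e^{2i\theta\omega}-1)\big]\frac{d\omega}{\omega^2}=2\pi\min(u,2\theta).
\]
Equation (\ref{exact}) therefore becomes
\[
\frac\delta\theta=-T\int_0^\infty a(u)\min\Big(\frac u{2\theta},1\Big)du+O(\theta^{-2/3}\ln^{1/6}\theta),
\]
and the first term on the right is $D_E(2\theta)-1$. Finally, $\delta=O(\theta^{1/2})$ and Eq.~(\ref{td}) imply $\delta/\theta=\cD-1+O(1/t)$ and $\theta=t+O(1)$, while $dD_E/dt=O(t^{-3/2})$. We have proved that {\it if $D>0$ and $|a(t)|\le Kt^{-3/2}$, then}
\be
\cD(t)=\frac{\langle[x(2t)-x(0)]^2\rangle}{4t}+O\big(t^{-2/3}\ln^{1/6}t\big). \label{einstein}
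\ee

One may ask whether another closure could make better use of the same $k$ moments than Eq.~(\ref{bound}) does. To answer this, we return to the assumption (\ref{H}), with $D=1$, and cut the line after $c_k$, at the coordinate $\theta=\theta_k$. Let $k$ be even. The fraction (\ref{Z}) truncated after $c_k$ corresponds to $\rho_y=1$. Its reflection coefficient is $\Theta=P(-s)/P(s)$, where $P=A+B$. Equation (\ref{AB}) and Gronwall's inequality give $|P-1|\le e^{2\theta|s|}-1$. On the imaginary axis, therefore,
\[
|\Theta-1|=2|\sin\arg P|\le2\min(1,|P-1|)\le4(\theta|\omega|)^{1/2}.
\]
Define
\[
\rho_*=(1-\epsilon)\rho+\epsilon\Theta,\qquad Z_*=\frac{1+\rho_*}{1-\rho_*},\qquad\tilde a_*=\frac1{s+T/Z_*},\qquad\frac\epsilon{1-\epsilon}=\frac1{4(\omega_0\theta)^{1/2}}.
\]
Since $|\rho_*|\le1$, the function $\tilde a_*$ has a nonnegative real part. For $s>0$ it lies between $\tilde a$ and the truncated fraction, so it shares their expansion at $s\to\infty$ through the term $s^{-2k-1}$. By the Hamburger-Nevanlinna theorem \cite{Akhiezer}, it is the transform of a normalized correlation function with the same moments $\omega^{(2)},\dots,\omega^{(2k)}$. Its diffusion coefficient is $D_*=(1+\epsilon)/(1-\epsilon)$, and
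\[
\left|\frac{Z_*-D_*}{Z_*+D_*}\right|=\left|\frac{\rho_*-\epsilon}{1-\epsilon\rho_*}\right|\le|\rho|+\frac{\epsilon}{1-\epsilon}|\Theta-1|\le2\left(\frac{|\omega|}{\omega_0}\right)^{1/2}.
\]
For odd $k$ the same argument applies to $1/Z$. Thus {\it for every VACF obeying Eq.~(\ref{H}) and every $k\ge2$, there is a correlation function with the same first $k$ moments, obeying Eq.~(\ref{H}) with $\omega_0/4$ in place of $\omega_0$, whose diffusion coefficient differs by the factor}
\be
1+(4\omega_0\theta_k)^{-1/2},\qquad\theta_k=t_k+O(1). \label{opt}
\ee
Within this class of correlation functions, no closure can guarantee an error of smaller order than Eq.~(\ref{bound}).

We now turn to the second obstacle and to the LJ liquid itself. Consider $N$ particles at density $n$ in a periodic cube of side $\ell$, in the canonical ensemble. They interact through the untruncated potential $4(r^{-12}-r^{-6})$, summed over all images. Let $\cL$ be the generator of their Newtonian motion, $v$ a Cartesian component of ${\bf v}_1$, and $a_N$ the VACF. In what follows $N$ is large, the positive constants $c$ and $C$ depend only on $n$ and $T$, and $O(N^{-\infty})$ means smaller than every power of $1/N$.

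Following the idea of Sundman's regularization in celestial mechanics \cite{Sundman}, we introduce a new time $u$ by $du=G\,dt$. We choose
\be
G=1+\sum_i\left(\frac{|{\bf v}_i|^2}{q^2}\right)^{q}+\sum_{i<j}\sum_{\nu\in\mathbb Z^3}\left(\frac{|{\bf x}_i-{\bf x}_j+\nu\ell|^{-12}}{q^2}\right)^{q},\qquad q=\lceil\ln N\rceil. \label{G}
\ee
The generator $\cL_G=G^{-1}\cL$ has the same trajectories as $\cL$, and it preserves the Gibbs measure weighted by $G$. The velocity in the new time is $w=v/G$. Its normalized autocorrelation function $a_G$ has the frequency moments
\be
\omega_G^{(2k)}=m_k/m_0,\qquad m_k=\big\langle G\,(\cL_G^{\,k}w)^2\big\rangle. \label{mom}
\ee
These are static canonical averages of explicit functions. We denote by $\cD_N(t)$ the quantity (\ref{cum}), (\ref{Dt}) computed from them.

We first show that $G$ is very close to one. Let $r$ be the smaller of $1$ and the least interparticle distance, and let $\kappa=\max(r^{-12},\max_i|{\bf v}_i|^2)$. Since the particles and their images are at least $r$ apart, the distances $d$ from any one of them to the others satisfy
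\be
\sum d^{-p}\le Cr^{-p},\qquad p\ge6. \label{pack}
\ee
In particular, a particle of the closest pair has interaction energy at least $4r^{-12}-Cr^{-6}$. This exceeds $2r^{-12}$ for small $r$.

Now fix all particles but one, and remove around each of them a ball of volume $1/(4n)$. At least three quarters of the cube remain. The integral of the repulsive energy of the last particle over this region is at most $CN$. By Markov's inequality, its energy is bounded by a constant on at least half of the cube, so its conditional partition function is at least $c\ell^3$. The probability that it belongs to the closest pair and that $r^{-12}>\lambda$ is therefore at most $Ce^{-2\lambda/T}$. Summing over particles and including the Maxwell distribution, we obtain
\be
{\rm Prob}(\kappa>\lambda)\le CNe^{-c\lambda},\qquad\langle\kappa^j\rangle\le CN(j/c)^j. \label{tail}
\ee
Since $q\ge\ln N$, it follows for fixed $j\ge0$ and $p\ge1$ that
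\be
\big\langle\kappa^j(\kappa/q^2)^{pq}\big\rangle=O(N^{-\infty}). \label{rare}
\ee
By Eq.~(\ref{pack}),
\be
(\kappa/q^2)^q\le G\le1+CN(\kappa/q^2)^q, \label{Gb}
\ee
and so $\gamma_N\equiv\langle(G-1)^2\rangle^{1/2}=O(N^{-\infty})$.

Returning to the original time in the Laplace transform of $a_G$, we find
\[
m_0\tilde a_G(s)=\Big\langle v(0)\int_0^\infty v(t)\exp\Big[-s\int_0^tG(t')\,dt'\Big]dt\Big\rangle .
\]
For $s>0$ the exponential differs from $e^{-st}$ by at most $se^{-st}\int_0^t(G-1)\,dt'$. H\"older's inequality, stationarity and $\langle v^4\rangle=3T^2$ then give
\be
|m_0\tilde a_G(s)-T\tilde a_N(s)|\le\sqrt3\,T\gamma_N/s,\qquad|m_0-T|\le\sqrt3\,T\gamma_N. \label{same}
\ee
The instability of the motion does not enter this estimate, because the trajectories have not been altered.

Next we bound the moments (\ref{mom}). Fix a real phase point, let $G_0$ be the value of $G$ there, and put $E=\max(\kappa,q^2)$. Then $G_0\ge(E/q^2)^q$. Consider the complex neighborhood
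\be
|\Delta{\bf x}_i|\le\frac\eta q\,E^{-1/12},\qquad|\Delta{\bf v}_i|\le\frac\eta q\,E^{1/2},\qquad i=1,\dots,N, \label{nb}
\ee
where $\eta$ is a small absolute constant. In it every squared distance changes by a relative amount $O(\eta/q)$, so every pair term of $G$ changes by a relative amount $O(\eta)$. The same holds for the kinetic terms with $|{\bf v}_i|\ge E^{1/2}/4$. Each of the other kinetic terms stays below $4^{-q}G_0$ in modulus, and $N4^{-q}\to0$. Hence $|G|\ge G_0/2$ throughout the neighborhood.

The velocities there are at most $2E^{1/2}$, and by Eq.~(\ref{pack}) the forces are at most $CE^{13/12}$. Measured in units of the radii (\ref{nb}), the vector field of $\cL_G$ is thus bounded by
\[
CqE^{7/12}/G_0\le Cq^{13/6}.
\]
By Cauchy's existence theorem the trajectory is analytic, and stays in the neighborhood, for complex times $|u|\le R=cq^{-13/6}$. The radius $R$ is the same for all phase points, however violent the collision. On this disc $|w|\le2(|{\bf v}_1|+E^{1/2}/q)/G_0$. Since $E/q^2\le G_0$, we have $G_0|w|^2\le8(|{\bf v}_1|^2+1)$, and Cauchy's inequality yields
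\be
m_k\le8(3T+1)\,(k!)^2R^{-2k}. \label{growth}
\ee

Let $\Omega_k$ now denote the Mori coefficients of $a_G$. They satisfy $\Omega_1^2\cdots\Omega_k^2\le m_k/m_0$, so $(\Omega_1\cdots\Omega_k)^{1/k}\le Ck/R$. Carleman's inequality $\sum_{j\le k}(\Omega_1\cdots\Omega_j)^{-1/j}\le e\sum_{j\le k}\Omega_j^{-1}$ then gives $\sum_{j\le k}\Omega_j^{-1}\ge cR\ln k$. By the Schwarz inequality, $t_k$ is at least the sum of $(c_{j-1}c_j)^{1/2}=\Omega_j^{-1}$ over the even $j$ with $2\le j\le k$, and also over the odd ones. Therefore
\be
t_k\ge\frac{c\,\ln k}{(\ln N)^{13/6}}-\frac1{2\Omega_1}. \label{reach}
\ee
Every $t$ is reached with finitely many static averages, and the size of the system enters the rate only through a logarithm.

At any fixed order the regularization is invisible. To see this, we apply Cauchy's inequality to the original motion in the neighborhood (\ref{nb}) with $E$ replaced by $\kappa$. This gives
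\[
|\cL^jv|\le C_j\kappa^{1/2}(q\kappa^{7/12})^j,\qquad|\cL^j(G-1)|\le C_jN(q\kappa^{7/12})^j(\kappa/q^2)^q .
\]
By the product rule, $G(\cL_G^{\,k}w)^2-(\cL^kv)^2$ is bounded by finitely many products of such quantities, each containing at least one factor $|\cL^j(G-1)|$ with $j\ge0$. Equation (\ref{rare}) then shows that, for fixed $k$,
\be
m_k=\langle(\cL^kv)^2\rangle+O(N^{-\infty}). \label{fixed}
\ee
In particular, the lowest order of $\cD_N$ is the formula $D_2$ of Ref.~\cite{YMH}, with negligible corrections to the moments that enter it.

It remains to pass to the bulk liquid. Let $N\to\infty$ at fixed $n$ and $T$, along any sequence on which $\tilde a_N(s)$ converges \cite{limit}, and let $a$ be the limiting VACF. By Eq.~(\ref{same}), $\tilde a_G$ has the same limit for every $s>0$. The impedances (\ref{Z}) therefore converge, and by the quoted theorem so do their lines. Hence $\cD_N(t)$ tends to the function $\cD(t)$ of the bulk VACF, to which Eqs.~(\ref{iff}), (\ref{bound}) and (\ref{einstein}) apply.

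This proves our main result. {\it For the LJ system at every density and temperature, $\cD_N(t)$ is determined by finitely many of the static averages (\ref{mom}), it has a limit as $N\to\infty$ for every $t>0$, and
\be
D=\lim_{t\to\infty}\ \lim_{N\to\infty}\cD_N(t), \label{main}
\ee
in the sense that the existence of either side implies the existence of the other and their equality. If moreover $D>0$ and $|a(t)|\le Kt^{-3/2}$, the inner limit obeys Eqs.~(\ref{bound}) and (\ref{einstein}).}

These formulas also describe the memory effects in diffusion. The non-Markovity parameter $\varepsilon_0=\omega^{(2)}(D/T)^2$ of Ref.~\cite{YMH} acquires an exact static representation through Eq.~(\ref{main}). Long memory shows itself in the approach to the limit. Suppose that $D>0$ and $a(t)=a_\infty t^{-3/2}+O(t^{-5/3})$. Integration gives $D-D_E(t)=4Ta_\infty t^{-1/2}+O(t^{-2/3})$, and Eq.~(\ref{einstein}) becomes
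\be
D-\cD(t)=2\sqrt2\,Ta_\infty\,t^{-1/2}+O\big(t^{-2/3}\ln^{1/6}t\big). \label{law}
\ee
A positive hydrodynamic tail thus makes $\cD(t)$ approach $D$ from below, and its amplitude can be read from static data. When this form of the tail is known in advance, the leading error is removed without knowledge of $a_\infty$:
\be
D=2\cD(4t)-\cD(t)+O\big(t^{-2/3}\ln^{1/6}t\big). \label{rich}
\ee

The limits of these results should be kept in mind. We have not proved that the Green-Kubo integral of the LJ liquid converges, or that its VACF has a $t^{-3/2}$ tail. Equation (\ref{main}) needs neither statement, but the error estimates assume the stated decay. Also, the number of moments guaranteed to suffice by Eq.~(\ref{reach}) grows exponentially with $t$, and we make no claim about the numerical accuracy of the first few orders.

In summary, we have obtained three results. (i) The time-scale invariance formula is the first member of a parameter-free static hierarchy, built from the regularized moments (\ref{mom}), which converges to the diffusion coefficient of the LJ liquid whenever that coefficient exists. (ii) Under the hydrodynamic bound on the VACF, the hierarchy equals the Einstein coefficient at time $2t$ up to $O(t^{-2/3}\ln^{1/6}t)$. This gives its leading error exactly, with no assumption on the Mori coefficients. (iii) For any given set of moments, the error bound (\ref{bound}) has the best order that a closure can guarantee under the condition (\ref{H}).

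\begin{thebibliography}{99}
\bibitem{note} If the chain terminates with $\Omega_k=0$ for some $k\ge2$, we put $c_k=\infty$. Then $t_k=\infty$, and the first $k$ moments determine $\cD(t)$ for all $t$.
\bibitem{limit} By Helly's theorem applied to the spectral measures, every sequence of sizes contains such a subsequence, and the limit is the Laplace transform of a continuous positive definite function. If the VACF has a thermodynamic limit, no subsequence is needed.
\end{thebibliography}

\end{document}
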